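\documentclass[a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\lcpinf}{\mathsf{lcp}^{\infty}}
\newcommand{\LCPinf}{\mathsf{LCP}^{\infty}}
\newcommand{\psigma}{\sigma_{p}}
\newcommand{\penc}[1]{\langle#1\rangle}
\newcommand{\Lstr}{\mathsf{L}}
\newcommand{\Fstr}{\mathsf{F}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\str}{\mathsf{str}}

\title{Constructing Compact Indexes for Parameterized Pattern Matching Online in $O(n\sqrt{\lg n})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In parameterized matching (p-matching), the alphabet consists of static symbols and parameter symbols, and two strings match if they differ only by a one-to-one renaming of parameter symbols.
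An index for p-matching stores a text of length $n$ over $[0..\sigma]$ so that the occurrences of a pattern of length $m$ can be counted and located. It is compact if it takes $O(n\lg\sigma)$ bits.
Iseri et al.\ [ICALP 2024] built such an index online and in compact space, spending $O(\frac{\lg\psigma\lg n}{\lg\lg n})$ time per text symbol and per pattern symbol, where $\psigma$ is the number of distinct parameter symbols.
In this paper, we give a deterministic online construction in compact space that takes $O(\sqrt{\lg n})$ amortized time per text symbol, for every alphabet.
At every stage the index counts in $O(m+(\lg\lg n)^2)$ time and locates each occurrence in $O(\log_\sigma^\eps n)$ further time.
With a Las Vegas construction, counting takes $O(m)$ time in the worst case.
We also construct the parameterized Burrows-Wheeler Transform offline in compact space and $O(n(\sqrt{\lg\psigma}+\lg^\eps n))$ time, and show that an $o(n\sqrt{\lg n})$ bound for this task would improve the best known algorithm for counting inversions.
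\end{abstract}

\section{Introduction}\label{sec:intro}
Let an alphabet be divided into a set $\Sigma_s$ of \emph{static symbols} (\emph{s-symbols}) and a set $\Sigma_p$ of \emph{parameter symbols} (\emph{p-symbols}).
Strings over it are called \emph{p-strings}, and two of them \emph{p-match} if a one-to-one renaming of p-symbols turns one into the other.
Baker~\cite{Baker} proposed this notion to detect duplicated program code.

An index of a p-string $T$ of length $n$ finds the substrings of $T$ that p-match a query pattern.
The classical one is the parameterized suffix tree, which can be built in $O(n\lg\sigma)$ deterministic or $O(n)$ randomized time~\cite{Kosaraju,CH}, but takes $\Theta(n\lg n)$ bits.
Ganguly et al.~\cite{GST17} reduced the space to $O(n\lg\sigma)$ bits with the parameterized Burrows-Wheeler Transform (pBWT), later simplified by Kim and Cho~\cite{KC}, and asked how to construct it within that space.
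Hashimoto et al.~\cite{HHKYS} computed components of the pBWT online in $O(n\frac{\psigma\lg n}{\lg\lg n})$ time, where $\psigma$ is the number of distinct p-symbols in $T$.
Here \emph{online} means that the text grows by prepending one symbol at a time.
Iseri et al.~\cite{IIHKYS} obtained a full online index, with the bounds in the first row of Table~\ref{table:results}. These are the best previous bounds that we know of.

Both online algorithms keep the pBWT in dynamic strings with rank queries.
Such queries need $\Omega(\frac{\lg n}{\lg\lg n})$ time under polylogarithmic updates~\cite{FS}, so better dynamic strings could at most remove the factor $\lg\psigma$.
For exact matching, Munro et al.~\cite{MNV} avoided dynamic rank by combining static compact indexes with a small uncompressed one, but their variants that support counting spend $O(\lg n)$ time per inserted symbol.
Kucherov and Nekrich~\cite{KN} recently achieved constant time per symbol for reporting exact occurrences. We know of no counterpart for counting or for p-matching.

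In this paper, we remove the factor $\lg\psigma$ and go below $\frac{\lg n}{\lg\lg n}$ per symbol, both in the construction and in the queries.
We follow the overall plan of~\cite{MNV}, which requires two new components.
The first is an online parameterized suffix tree that takes $O(\sqrt{\lg n})$ amortized time per symbol and returns the number of leaves below a pattern in time linear in the pattern length (Section~\ref{sec:online}).
The second is a fast algorithm for sorting parameterized suffixes in compact space (Section~\ref{sec:offline}).
We credit the known techniques that they use where these appear.

\begin{table}[t]
\centering
\caption{Online indexes for p-matching in $O(n\lg\sigma)$ bits.}\label{table:results}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|l}
 & construction & counting & per located occurrence\\\hline
Iseri et al.~\cite{IIHKYS} & $O(n\frac{\lg\psigma\lg n}{\lg\lg n})$ & $O(m\frac{\lg\psigma\lg n}{\lg\lg n})$ & $O(\frac{\lg^2 n}{\lg\sigma\lg\lg n})$\\
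Theorem~\ref{theo:index} & $O(n\sqrt{\lg n})$ & $O(m+(\lg\lg n)^2)$ & $O(\log_\sigma^\eps n)$\\
Theorem~\ref{theo:index} & $O(n\sqrt{\lg n})$ expected & $O(m)$ & $O(\log_\sigma^\eps n)$\\\hline
\end{tabular}
\end{table}

We work under the following assumptions.
\begin{itemize}
\item The machine is a word RAM with words of $\Theta(\lg n)$ bits.
\item Texts and patterns are over $[0..\sigma]$ with $2\le\sigma\le n^{O(1)}$, and the type of a symbol can be tested in $O(1)$ time. We read $\log_\sigma n$ and $\lg\psigma$ as at least $1$.
\item The final length $n$ is known. Otherwise we start from the least value permitted by the previous item and rebuild whenever a doubled estimate is needed.
\item A query with a pattern of length $m$ may use $O(m)$ words of scratch memory, which are not counted as part of the index.
\end{itemize}

A \emph{counting query} asks for the number $\occ$ of substrings of the current text that p-match a pattern, and a \emph{locating query} asks for their positions. We prove the following.

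\begin{theorem}\label{theo:index}
Let $\eps>0$ be a constant. An index for p-matching of a p-string of length $n$ over $[0..\sigma]$ can be constructed online and deterministically in $O(n\sqrt{\lg n})$ time and $O(n\lg\sigma)$ bits of space.
At every stage, it answers a counting query for a pattern of length $m$ in $O(m+(\lg\lg n)^2)$ time, and a locating query in $O(\occ\cdot\log_\sigma^\eps n)$ further time.
With a Las Vegas construction of expected time $O(n\sqrt{\lg n})$, the counting time becomes $O(m)$. All query bounds hold in the worst case.
\end{theorem}

This index does not keep the pBWT of the current text. However, the same tools construct the pBWT quickly.

\begin{theorem}\label{theo:pbwt}
Let $\eps>0$ be a constant. The arrays $\Fstr_T$, $\Lstr_T$ and $\LCPinf_T$ of the pBWT of a p-string $T$ of length $n$ can be computed deterministically in $O(n(\sqrt{\lg\psigma}+\lg^\eps n))$ time and $O(n\lg\sigma)$ bits of space.
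If $\Fstr_T$ or $\Lstr_T$ could always be computed in $o(n\sqrt{\lg n})$ time, in any amount of space, then the inversions of a permutation of $[1..n]$ could be counted in $o(n\sqrt{\lg n})$ time.
\end{theorem}

The best known bound for counting inversions is $O(n\sqrt{\lg n})$~\cite{CP}, so a linear-time construction of the pBWT would require progress on that problem.
The reduction concerns the pBWT and not arbitrary indexes.
We do not know whether the construction time in Theorem~\ref{theo:index} can be reduced to $O(n)$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Basic notations and tools}
We write $w[i..j]$ for a substring of $w$, $w[..i]$ for a prefix, $w[i..]$ for a suffix, and $\lcp(x,y)$ for the length of the longest common prefix of $x$ and $y$.
Throughout, $n$ exceeds a suitable constant, $\eps\le 1/5$ without loss of generality, and
\[
\tau=\lceil\lg\lg n\rceil^2,\qquad k=\lceil\sqrt{\lg n}\,\rceil,\qquad b=2^k .
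\]
Every lookup table below has inputs of at most $\frac12\lg n$ bits and is built once in $o(n)$ time and bits.

A node $v$ of a compacted trie spells a string $\str(v)$, whose length $|v|$ is the \emph{depth} of $v$.
The \emph{locus} of a string $x$ is the highest node $v$ such that $x$ is a prefix of $\str(v)$.
A \emph{leaf insertion} attaches a leaf at a given place, first subdividing an edge if necessary.

\begin{lemma}\label{lem:known}
The following can be done deterministically for integers of $O(\lg n)$ bits.
\begin{enumerate}
\item[(a)] \cite{AT} A \emph{dictionary} of $M$ integers takes $O(M)$ words and supports insertion and predecessor and successor search in $O(\tau)$ time.
\item[(b)] \cite{FG} A compacted trie with $M$ nodes, whose label symbols are accessible in $O(1)$ time, can be kept in $O(M)$ words with $O(\tau)$ amortized time per leaf insertion. The locus and the lexicographic predecessor of a string of length $m$ are found in $O(m+\tau)$ worst-case time.
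\item[(c)] \cite{Munro,FH} Rank and select on a bit vector, and range minimum queries on an array, take $O(1)$ time after a preprocessing in $O(M)$ time and $O(M)$ extra bits, where $M$ is the length.
\item[(d)] \cite{CP} A batch of $M$ orthogonal range counting queries on $M$ points in the plane takes $O(M\sqrt{\lg M})$ time and $O(M)$ words.
\end{enumerate}
\end{lemma}

The next three lemmas are variants of known results, and we prove them in the form that we need.
The first concerns dynamic weighted ancestors, studied by Kopelowitz and Lewenstein~\cite{KL}.

\begin{lemma}\label{lem:wa}
A compacted trie with $O(n)$ nodes of depth $O(n)$ can be kept in a linear number of words with $O(\tau)$ amortized time per leaf insertion so that, given a node $p$ and $\ell\le|p|$, the locus of $\str(p)[..\ell]$ is found in $O(\tau)$ time.
\end{lemma}
\begin{proof}
Keep an Euler tour as a list with one item for each visit of a node, valued by the depth of that node.
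For $\ell\ge1$, the answer is the node visited just after the last item of value less than $\ell$ that precedes the first visit of $p$.
A leaf insertion adds $O(1)$ items, each next to an item of no larger value.
Divide the list into runs of at most $\lg^2 n$ items, each stored in a balanced tree with subtree minima, and halve a run when it overflows.
A new item joins the run of the neighbor just mentioned, so the minimum of a run changes only when it is halved.

Build a weight-balanced B-tree~\cite{AV} of constant degree over the runs.
A node $u$ stores its minimum, and a dictionary of those runs below it whose minimum is smaller than the minima of all later runs below it, keyed by these minima.
A run stores, for each ancestor $u$, a pointer to $u$ and the minimum over the earlier runs below $u$.
A query first searches its own run.
If that fails, a binary search over the ancestors finds the lowest one containing an earlier run with minimum less than $\ell$.
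We take its last child that lies to the left of our run and has minimum less than $\ell$.
One predecessor search in that child gives the right run, which we then search.

Halving a run preserves the minimum over its items.
Hence the values stored in other runs remain valid, and each ancestor needs $O(1)$ dictionary operations, none of them a deletion.
When a B-tree node splits, we recompute its level for all runs below it, which affects $O(\lg n)$ runs per halving in the amortized sense.
So a halving costs $O(\lg^2 n+\tau\lg n)$ amortized time, or $O(1)$ per item. The upper structure takes $O(\lg n)$ words per run.
\end{proof}

The second uses the packed buffers of Chan and P\u{a}tra\c{s}cu~\cite{CP}.

\begin{lemma}\label{lem:counters}
An array of $M\le b^2$ counters can be initialized to zero in $O(M)$ time and words so that an increment takes $O(1)$ amortized time and a range sum takes $O(k)$ worst-case time.
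\end{lemma}
\begin{proof}
Use a complete binary tree of height at most $2k$ over the indices, and let $q=\lfloor\lg n/(16k)\rfloor=\Theta(k)$.
Each node records how many indices have ever entered it, and each internal node has a buffer of pending indices.
An increment appends its index to the buffer of the root.
When a buffer holds at least $q$ indices, exactly $q$ of them are removed and distributed to the two children.
A buffer thus holds fewer than $2q$ indices, or $\frac14\lg n$ bits, so a distribution takes $O(1)$ time by table lookup.
Each index descends at most $2k$ levels at a cost of $O(1/q)$ per level.

For the prefix sum up to $i$, follow the path to leaf $i$.
Add the number of buffered indices that are at most $i$ at each node, by table lookup.
Also add the recorded totals of the left siblings of the path and of leaf $i$.
\end{proof}

The third uses the chunking of Golynski et al.~\cite{GMR}.

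\begin{lemma}\label{lem:perm}
Given a string of length $M$ over $[1..A]$ with $2\le A\le M$, we can build in $O(M)$ time and $O(M\lg A+A\lg n)$ bits a structure that evaluates the permutation stably sorting the string, and its inverse, in $O(1)$ time.
\end{lemma}
\begin{proof}
Cut the string into chunks of length $A$ and group the positions by the pair (symbol, chunk).
A bit vector lists the sizes of the $O(M)$ groups in unary, in lexicographic order of the pairs.
For each position, store its symbol and its rank in its group.
For each place in the sorted order, store the offset of the corresponding position in its chunk.
One select query leads from a group to its first place, or from a place to its group.
All of this is filled in by two scans with $O(A)$ counters.
\end{proof}

\subsection{Parameterized strings}
We mostly follow the notation of~\cite{IIHKYS}.
The \emph{encoding} $\penc{w}$ of a p-string $w$ keeps every s-symbol and replaces every p-symbol by the distance to its previous occurrence, or by $\infty$ if there is none.
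Two p-strings p-match exactly when their encodings are equal.
We order s-symbols before numbers and numbers before $\infty$, and we compare p-strings by their encodings.
The number of distinct p-symbols in $w$ is denoted by $|w|_p$, and $\lcpinf$ counts the $\infty$'s in the longest common prefix of two encodings.
In a sorted list of encodings, the $\lcp$ of two entries is the minimum over the neighboring pairs between them, and the same holds for $\lcpinf$.
The s-symbols $\$$ and $\#$ are reserved for end-markers and padding, and never occur in patterns.

We can compute $\penc{w}$ in $O(|w|)$ time as follows.
Split the symbols into $O(1)$ digits of $\frac12\lg n$ bits.
Starting from one group of all positions, refine each group stably by one digit at a time, using an array of $\sqrt n$ buckets of which only the used ones are visited and cleared.
The final groups list the occurrences of each symbol in order.

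We describe the first symbol of a nonempty p-string $w$ in two ways.
If $w[1]$ is an s-symbol, let $\lambda(w)=\pi(w)=w[1]$.
If it is a p-symbol whose first occurrence in $w[2..]$ is at position $h$, let $\lambda(w)=h$ and $\pi(w)=|w[..h+1]|_p$.
Otherwise, let $\lambda(w)=\infty$ and $\pi(w)=|w|_p$.
Let $\lambda_\ell(w)$ be $\infty$ if $\lambda(w)$ is a number larger than $\ell$, and $\lambda(w)$ otherwise.

We obtain $\penc{w}$ from $\penc{w[2..]}$ by changing the $\infty$ at position $h$ into $h$ if $\lambda(w)$ is a number $h$, and then putting the s-symbol $w[1]$ or $\infty$ in front.
This step is reversible. Hence, for $|x|,|y|>\ell$,
\begin{equation}\label{eq:extend}
\penc{x}[..\ell+1]=\penc{y}[..\ell+1]
\iff
\penc{x[2..]}[..\ell]=\penc{y[2..]}[..\ell]\ \text{ and }\ \lambda_\ell(x)=\lambda_\ell(y).
\end{equation}

\begin{lemma}[{\cite[Table~1]{IIHKYS}}]\label{lem:order}
Let $x$ and $y$ be suffixes of length at least $2$ of a p-string ending in a unique $\$$. Suppose that $\penc{x[2..]}<\penc{y[2..]}$, and let $e=\lcpinf(\penc{x[2..]},\penc{y[2..]})$ and $e'=\lcpinf(\penc{x},\penc{y})$.
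\begin{enumerate}
\item If $\pi(x)$ and $\pi(y)$ are numbers larger than $e$, then $\penc{x}<\penc{y}$ and $e'=e+1$.
\item Otherwise, if $\pi(x)=\pi(y)$, then $\penc{x}<\penc{y}$ and $e'=e$.
\item Otherwise, $\penc{x}<\penc{y}$ if and only if $\pi(x)<\pi(y)$. Here $e'=\min\{\pi(x),\pi(y)\}$ if both are numbers, and $e'=0$ if not.
\end{enumerate}
In particular, the order is preserved whenever $\pi(x)=\pi(y)$.
\end{lemma}

Let $T$ end in a unique $\$$, and let $T[i..]$ be its $r$-th smallest suffix.
The pBWT consists of $\Fstr_T[r]=\pi(T[i..])$ and $\Lstr_T[r]=\pi(T[i-1..])$, with $\Lstr_T[r]=\$$ if $i=1$.
The array $\LCPinf_T$ holds the $\lcpinf$-values of neighboring suffixes in this order.

\section{Online construction of an uncompressed index}\label{sec:online}
The \emph{p-suffix tree} of a p-string $X$ ending in a unique $\$$ is the compacted trie of the encodings of its nonempty suffixes.
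We identify each suffix with its leaf.
Prepending a symbol leaves the old encodings unchanged and causes one leaf insertion.
Subsection~\ref{sec:insert} finds the place of this insertion, and Subsection~\ref{sec:count} maintains the numbers of leaves.

\subsection{How to insert a new suffix}\label{sec:insert}
\begin{lemma}\label{lem:weiner}
The p-suffix tree of a p-string of length $N\le n+1$ can be constructed online in $O(N\tau)$ time and $O(N)$ words.
\end{lemma}
\begin{proof}
We adapt Weiner's algorithm~\cite{Weiner}.
A dictionary maps each p-symbol to its leftmost occurrence in the current string $X$, which gives $\lambda(cX)$ when $c$ is prepended.
We also store for every position the distance to the previous occurrence of its symbol, which gives any symbol of any encoded suffix in $O(1)$ time.
Positions are stored relative to the right end.

For a proper suffix $Y$ of $X$, let $Y^+$ be the suffix that is one symbol longer.
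Every node $v$ has a dictionary with the keys
\[
W(v)=\{\lambda_{|v|}(Y^+)\mid Y\ne X\text{ is a leaf below }v\},
\]
and one witness $Y$ for each key.

Let $h$ be the depth of the parent of the leaf $X$.
For $\ell=h,h-1,\dots,0$, we test whether some $Y\neq X$ satisfies $\penc{Y}[..\ell]=\penc{X}[..\ell]$ and $\lambda_\ell(Y^+)=\lambda_\ell(cX)$.
Let $v$ be the locus of $\penc{X}[..\ell]$, which we follow upward as $\ell$ decreases.
If $\lambda_\ell(cX)\ne\infty$, the test is a lookup in $W(v)$.
Otherwise it succeeds exactly when the largest key of $W(v)$ is $\infty$ or a number larger than $\ell$.
We stop at the first success, with a value $\ell^*$ and a witness $Y$.
No $\ell>h$ could succeed, so by~\eqref{eq:extend} the longest prefix that $\penc{cX}$ shares with an old encoded suffix is $\penc{Y^+}[..\ell^*+1]$.
Lemma~\ref{lem:wa} finds its locus from the leaf $Y^+$.
If every test fails, the new leaf is attached to the root.

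Before the insertion, we add the key $\lambda_{|v|}(cX)$ with witness $X$, if it is absent, for the leaf $v=X$ and for every inspected node $v$.
Any other ancestor $v$ of $X$ has $|v|<\ell^*$, so it already has the key $\lambda_{|v|}(Y^+)=\lambda_{|v|}(cX)$.
If the insertion creates a node $u$ above a node $v$, we copy to $W(u)$ the keys of $W(v)$ that are s-symbols or at most $|u|$.
If $W(v)$ has any other key, we add $\infty$ with the witness of that key.
The new leaf has an empty dictionary.

A step makes $O(1+(h+1-h'))$ tests, where $h'\le h+1$ is the next value of $h$, so there are $O(N)$ tests in total.
Keys are never deleted, so it remains to bound $\sum_v|W(v)|$ at the end.
Form a tree on the encodings of all substrings of $X$, in which $\penc{w[2..]}$ is the parent of $\penc{w}$.
By~\eqref{eq:extend}, $\str(v)$ has at least $|W(v)|$ children in this tree.
Only the encoding of a prefix of $X$ can be childless, so this tree has at most $N$ leaves.
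Hence $\sum_v(|W(v)|-1)\le N$, and the total number of keys is $O(N)$.
\end{proof}

\subsection{How to count leaves}\label{sec:count}
We exploit the fact that a query for a deep node may take more time than one for a shallow node.

\begin{lemma}\label{lem:count}
For a compacted trie that grows by $N\le n+1$ leaf insertions and has depth $O(n)$, we can maintain a structure of $O(N)$ words in $O(k)$ amortized time per insertion with the following property.
Given $m\ge1$ and the locus $v$ of a string of length $m$, it returns the number of leaves below $v$ in $O(m)$ worst-case time.
\end{lemma}
\begin{proof}
We maintain the structure of Lemma~\ref{lem:wa}, let $D=k^2$, and treat three ranges of $m$.

\emph{Short strings: $m\le k$.}
Every node whose parent has depth less than $k$ has an explicit counter.
A subdividing node copies the counter of its child if it needs one.
A new leaf has at most $k$ ancestors with counters, itself included.
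We find the lowest by Lemma~\ref{lem:wa} and increment them all.

\emph{Segments.}
For the other ranges, keep the trie as a list of parentheses, with the children of a node in arbitrary order.
Divide the list into \emph{segments} of at most $b^2$ items, and halve a segment when it overflows.
Every item points to its segment.
Each segment is a balanced tree that counts the opening parentheses of leaves, so insertions and range counts within a segment take $O(k)$ time.

The two parentheses of a subdividing node are placed directly around those of its child, each in the segment of the adjacent parenthesis.
Those of a new leaf are placed directly after the opening parenthesis of its parent, in the same segment.
Halvings are performed after all other work for an insertion.
There are $O(N/b^2)$ of them, so we can afford $O(b^2)$ time for each.

\emph{Long strings: $m>D$.}
Keep a B-tree of degree $\Theta(b)$ and height $O(k)$ over the segments.
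Each of its nodes stores the prefix sums of the leaf counts of its children at its last rebuilding, and records later increments by Lemma~\ref{lem:counters}.
A new leaf causes one increment per level, in $O(k)$ amortized time altogether.
A halving rebuilds the nodes on one path in $O(bk^2)$ time.
The number of leaves before any parenthesis, and thus below any trie node, is obtained in $O(k^2)$ time, which is $O(m)$ in this range.

\emph{Medium strings: $k<m\le D$.}
We answer in $O(k)$ time.
Call a boundary between consecutive segments a \emph{cut}, and call a node \emph{marked} if its parentheses enclose a cut.
The parentheses of an unmarked node lie in one segment, which gives its count in $O(k)$ time.

The \emph{string of a cut} is $\str(z)$ for the deepest node $z$ enclosing it.
This string never changes, because a new leaf encloses no cut and a subdividing node encloses the same cuts as its child.
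Let $K$ be the uncompacted trie of all prefixes of length at most $D$ of the strings of cuts.
A string of length at most $D$ belongs to $K$ exactly when its locus is marked.
Every cut stores an array of the nodes of $K$ for the prefixes of its string.
Given a marked locus $v$ and the length $m$, we thus find the node of $K$ in $O(1)$ time, using the cut that ends the segment of the opening parenthesis of $v$.

For $x\in K$, let $g(x)\geq 1$ be the number of cuts whose string starts with $x$, and let the \emph{level} of $x$ be $\lfloor\log_b g(x)\rfloor$.
A \emph{component} is a maximal connected set of nodes of equal level.
Levels do not increase downward, so a path from the root meets $O(k)$ components.
The lowest nodes of a component of level $i$ account for disjoint sets of at least $b^i$ cuts, out of fewer than $b^{i+1}$.
A component therefore has at most $b(D+1)\le b^2$ nodes.

Each component stores the leaf count of each of its strings at its last rebuilding, and an array of Lemma~\ref{lem:counters} indexed by its nodes in preorder.
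When a leaf is inserted, we find its longest prefix $x\in K$ by binary search on the length, using Lemma~\ref{lem:wa} to test whether a locus is marked.
This takes $O(\tau\lg D)=O(k)$ time.
In every component on the path from $x$ to the root, we increment the counter of the lowest node on that path, in $O(k)$ amortized time altogether.
The current count of a string is then its stored count plus one range sum, over its subtree within its component.

It remains to handle a halving, which creates a cut.
The deepest node enclosing the new cut is read off the parenthesis before it.
Before the cut is added, we find the loci of the at most $D+1$ relevant prefixes of its string by Lemma~\ref{lem:wa}.
We look up the prefixes that are already in $K$, and create the others with counts obtained as for long strings.
The values of $g$ increase only on this one path.
A component that avoids the path is therefore unaffected, since the parent of its root still has a higher level.
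We compute the current counts of the $O(kbD)$ nodes in the components that meet the path, and rebuild these components according to the new levels.
The time is $O(k^2bD)=O(b^2)$.
Finally, $K$ and the arrays of the cuts take $O(DN/b^2)$ words.
\end{proof}

\begin{lemma}\label{lem:buffer}
An index of a p-string of length $N\le n$ can be constructed online in $O(Nk)$ time and $O(N)$ words.
At every stage, it counts in $O(m+\tau)$ time and locates in $O(\occ)$ further time.
With a Las Vegas construction of the same expected time, it counts in $O(m)$ time.
\end{lemma}
\begin{proof}
Append $\$$ and combine Lemmas~\ref{lem:weiner} and~\ref{lem:count}.
The occurrences of a pattern $P$ are the leaves below the locus of $\penc{P}$.
We find this locus by Lemma~\ref{lem:known}(b), or in $O(m)$ time if the edges are stored by dynamic perfect hashing~\cite{DKMMRT}.
To locate, we traverse its subtree.
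\end{proof}

\section{Offline construction in compact space}\label{sec:offline}
Let $\beta=\lceil\lg(2\sigma+5)\rceil$, which is enough bits for an s-symbol, a $\pi$-value or $\infty$.
Let $\Delta$ be the largest power of two with $8\beta\Delta\le\lg n$, or $1$ if there is none.
Then $\Delta=\Theta(\log_\sigma n)$, and $N/\Delta$ words are $O(N\lg\sigma)$ bits.
A \emph{block} is a sequence of at most $\Delta$ values of $\beta$ bits.
A polynomial-time function of two blocks and $\beta+\lg\Delta+1$ further bits can be evaluated in $O(1)$ time by a table if $\Delta\ge2$.
If $\Delta=1$, the functions that we use are evaluated directly.

In this section, $S$ is a p-string of length $N$ with $n/\Delta\le N=O(n)$.
It ends in a unique $\$$ and is padded on the left with $\#$ so that $\Delta$ divides $N$.
We write $S_i=S[i..]$, and $\lcp(i,j)$ and $\lcpinf(i,j)$ refer to $\penc{S_i}$ and $\penc{S_j}$.
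All algorithms of this section use $O(N\lg\sigma)$ bits.

\subsection{How to process a block at a time}
Let $\Pi[i]=\pi(S_i)$, and let $\Gamma[i]$ be the $\pi$-value of the reversal of $S[..i]$.
On p-symbols, these are the move-to-front codes of $S$ read from the right and from the left, respectively.

\begin{lemma}\label{lem:codes}
In $O(N\sqrt{\lg\psigma})$ time we can compute $\Pi$ and $\Gamma$ and obtain $O(1)$-time access to every $\lambda(S_i)$ and every $\penc{S_i}[d]$.
\end{lemma}
\begin{proof}
We can afford arrays of words indexed by p-symbols.
If $\Delta\ge2$, this is because $\sigma\le n^{1/16}$. If $\Delta=1$, we first rename the p-symbols by radix sort.
One scan in each direction gives the distances to the previous and next occurrences.
These sum to $O(\psigma N)$, so by concavity their binary representations have $O(N\lg\sigma)$ bits in total.
We concatenate them and mark their boundaries in a bit vector with select.

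To compute $\Pi$, process $S$ from the right in chunks of $\max\{1,\psigma\}$ symbols.
For a chunk $C$, let $Z$ list the distinct p-symbols to its right in order of first occurrence.
The $\pi$-values of the positions of $C$ are the same in $S$ and in $CZ$.
The number of distinct p-symbols in a range of $CZ$ is the number of its p-symbol positions whose previous occurrence is absent or lies before the range.
This is an orthogonal range count, so Lemma~\ref{lem:known}(d) handles a chunk in $O(\psigma\sqrt{\lg\psigma})$ time.
The array $\Gamma$ is symmetric.
\end{proof}

Let $R_i$ be $\penc{S_i}$ with each number, say at position $d$, replaced by $\Gamma[i+d-1]$.
We pad $R_i$ with $\$$ and cut it into blocks of length $\Delta$.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item[(a)] $R_i$ and $R_j$ have the same order, $\lcp$ and $\lcpinf$ as $\penc{S_i}$ and $\penc{S_j}$.
\item[(b)] Given the number of $\infty$'s in the first $t$ blocks of $R_i$, we can compute the next block and its number of $\infty$'s in $O(1)$ time.
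\item[(c)] Given $|S[i..j]|_p$ with $j\ge i+\Delta-1$, we can compute $|S[i+\Delta..j]|_p$ in $O(1+\lg\Delta)$ time.
\item[(d)] Given the order and the $\lcpinf$ of $S_{i+s}$ and $S_{j+s}$ with $s<\Delta$, we can compute those of $S_i$ and $S_j$ in $O(1)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If the encodings agree before position $d$, the last occurrences of the p-symbols in the two prefixes are at the same offsets.
A number at position $d$ is the distance to one of these occurrences, and $\Gamma$ gives its rank among those distances.
So both encodings undergo the same increasing substitution at position $d$.

(b) A p-symbol $S[u]$ is absent from $S[i..u-1]$ exactly when $\Gamma[u]>|S[i..u-1]|_p$.
The next block is thus a function of the given number and a block of $\Gamma$.

(c) We must subtract the number of p-symbol positions in $[i..i+\Delta-1]$ whose next occurrence is absent or lies after $j$.
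Consider the list of the p-symbols of $S_{i+\Delta}$ in order of first occurrence, followed by the other p-symbols in the order in which we meet them when reading leftward from position $i+\Delta-1$.
During this reading, $\Pi[u]$ is the index of $S[u]$ in the current list, after which $S[u]$ moves to the front.
Hence $\Pi[i..i+\Delta-1]$ determines the index of each $S[u]$ in the initial list.
It therefore determines which positions are the last occurrence of their symbol in the block, and the order of their next occurrences, with absent ones last.
A table returns the $r$-th of these positions, and a binary search on $r$ with the values $\lambda(S_u)$ gives the required number.

(d) By Lemma~\ref{lem:order}, the result is a function of the given information, $\Pi[i..i+s-1]$ and $\Pi[j..j+s-1]$.
\end{proof}

\subsection{How to sort the suffixes}
For $d\in[1..\Delta]$, \emph{class} $d$ consists of the positions congruent to $d$ modulo $\Delta$.
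Let $Q_d$ be the union of classes $d$ and $\Delta$.

\begin{lemma}\label{lem:pair}
We can sort the suffixes starting in $Q_d$, and compute $\lcp$ and $\lcpinf$ for all neighbors, in $O(\tau N/\Delta)$ time and $O(N/\Delta)$ words.
\end{lemma}
\begin{proof}
We build the compacted trie of the $R_i$ with $i\in Q_d$, treating each block as one letter.
We insert them by increasing $i$ as in McCreight's algorithm~\cite{McCreight}, but use Lemma~\ref{lem:wa} in place of suffix links.
A node stores a dictionary of its children, one suffix below it, and the number of $\infty$'s in its string.
While descending we keep track of this number, so by Lemma~\ref{lem:blocks}(b) we can match one block in $O(\tau)$ time.

Suppose that the insertion of $R_i$ matched $t\ge1$ blocks of some $R_j$ with $j<i$.
These blocks contain no $\$$, and the corresponding substrings of $S$ p-match.
Hence $R_{i+\Delta}$ shares $t-1$ blocks with $R_{j+\Delta}$, which is inserted before it.
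When the turn of $i+\Delta$ comes, we start its descent at depth $t-1$ above the leaf $j+\Delta$.
Lemma~\ref{lem:blocks}(c) gives the number of $\infty$'s at that point.
If $t=0$, or for the first position of a class, we start at the root.

Within a class the matched depth drops by at most one per insertion, so $O(N/\Delta)$ blocks are matched in total.
A final traversal gives the order.
The values $\lcp$ and $\lcpinf$ of two neighbors follow from their lowest common ancestor and the two blocks at which they branch.
\end{proof}

We cannot store all the sorted classes explicitly.
Instead we use the multilevel sampling of Grossi and Vitter~\cite{GV}.
Ganguly et al.~\cite{GST22} obtained the same access time for the parameterized suffix array of a static text.

\begin{lemma}\label{lem:csa}
Order the positions of $S$ either by their suffixes, or first by class and then by suffix.
Given the positions one by one in this order, we can build in $O(N)$ time a structure that converts between positions and ranks, in both directions, in $O(\Delta^\eps)$ time.
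\end{lemma}
\begin{proof}
Choose powers of two $1=h_0<\dots<h_r=\Delta$ with $r=O(1)$ and consecutive ratios at most $2\Delta^\eps$.
Level $t$ lists the multiples of $h_t$ in the given order.
Level $r$ is stored explicitly together with its inverse.
Every other level has a bit vector marking the members of the next level.

Fix $h=h_t<\Delta$, and define strings $F$ and $L$ with one letter for each member $i$ of the level.
The letter in $F$ is $\Pi[i..i+h-1]$, or a special letter if $\Delta$ divides $i$.
The letter in $L$ is $\Pi[i-h..i-1]$, or the special letter if $\Delta$ divides $i-h$.
If $i$ and $j$ have the same ordinary letter in $F$, then $i+h$ and $j+h$ are in the same order as $i$ and $j$.
For the order of suffixes, this follows from Lemma~\ref{lem:order}. For classes, it holds because both class numbers increase by $h$.

So if $i$ corresponds to the $q$-th occurrence of an ordinary letter in $F$, then $i+h$ corresponds to its $q$-th occurrence in $L$.
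The two strings have the same letter frequencies, and their alphabet has at most $2^{\beta h}+1\le N/h$ letters.
By Lemma~\ref{lem:perm}, we can move between the ranks of $i$ and $i+h$ in $O(1)$ time, using $O(\frac Nh\cdot\beta h)=O(N\lg\sigma)$ bits.

From any rank, $O(\Delta^\eps)$ such moves reach the next level.
Repeating this up to level $r$ yields the position.
Given a position, we know these moves in advance and perform them in reverse.
\end{proof}

To merge the classes, we shift two suffixes until their order is known, as in difference cover algorithms~\cite{KSB}.

\begin{lemma}\label{lem:sort}
After Lemma~\ref{lem:codes}, we can build in $O(N\tau\Delta^\eps)$ time a structure that returns the position of the $r$-th smallest suffix, and the order and $\lcpinf$ of any two suffixes, in $O(\Delta^\eps)$ time.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pair} for $d=1,\dots,\Delta$ in turn, and pass the sorted classes to Lemma~\ref{lem:csa}.
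For each $d$, keep a bit vector marking class $\Delta$ in the sorted list of $Q_d$, and keep the $\lcpinf$-values of that list with range minimum support.
This takes $O(N\tau)$ time and $O(N\lg\sigma)$ bits altogether.

To compare $S_i$ and $S_j$ with $i<j$, choose $s<\Delta$ such that $\Delta$ divides $j+s$.
Both $i+s$ and $j+s$ are at most $N$ and lie in one set $Q_d$.
Lemma~\ref{lem:csa} gives their ranks in their classes, and select queries give their ranks in $Q_d$.
A range minimum query gives $\lcpinf(i+s,j+s)$, and Lemma~\ref{lem:blocks}(d) finishes the comparison.

We now merge the $\Delta$ sorted classes with a heap, in $O(N\Delta^\eps(1+\lg\Delta))$ time.
The output is passed to a second instance of Lemma~\ref{lem:csa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:pbwt}]
Let $S$ be $T$ after padding, which changes no $\pi$-value of $T$.
Apply Lemmas~\ref{lem:codes} and~\ref{lem:sort} with $\eps/2$ in place of $\eps$, and enumerate the suffixes of $T$ in order.
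We read $\Fstr_T$ and $\Lstr_T$ from $\Pi$, and obtain $\LCPinf_T$ by comparing neighbors.
The time bound follows from $\tau\Delta^{\eps/2}=O(\lg^\eps n)$.

For the second claim, let $\rho$ be a permutation of $[1..M]$, and put $T=x_{\rho(1)}\cdots x_{\rho(M)}\,x_1\cdots x_M\,\$$ with distinct p-symbols $x_1,\dots,x_M$.
For $i\le M$,
\[
\pi(T[i..])=(M-i)+\rho(i)-|\{j>i\mid\rho(j)<\rho(i)\}|,\qquad \pi(T[M+i..])=M-i+1 .
\]
Hence the numbers in $\Fstr_T$, and likewise those in $\Lstr_T$, sum to $M^2+M(M+1)/2$ minus the number of inversions of $\rho$.
\end{proof}

\subsection{How to search for a pattern}
As in suffix trays~\cite{CKL}, we first search a trie and then finish by binary search.

\begin{lemma}\label{lem:static}
An index of $S$ can be constructed in $O(N(\sqrt{\lg\psigma}+\tau\Delta^\eps))$ time and $O(N\lg\sigma)$ bits.
It counts in $O(m+\tau)$ time and locates in $O(\occ\cdot\Delta^\eps)$ further time.
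With a Las Vegas construction of the same expected time, it counts in $O(m)$ time.
\end{lemma}
\begin{proof}
The occurrences of a pattern $P$ form an interval of ranks.
By Lemma~\ref{lem:sort}, it suffices to find this interval.

\emph{Construction.}
Call the suffixes of ranks $\Delta,2\Delta,\dots,N$ \emph{samples}.
We store the compacted trie of their encodings by Lemma~\ref{lem:known}(b).
It can be built from left to right once we know $\lcp(i,j)$ for all $N/\Delta-1$ pairs of neighboring samples.
Shift each pair by some $s<\Delta$ into a set $Q_d$, as in Lemma~\ref{lem:sort}, and group the pairs by $d$.
Running Lemma~\ref{lem:pair} again for each $d$, with range minimum queries on its $\lcp$-values, gives all values $\lcp(i+s,j+s)$.
By~\eqref{eq:extend}, $\lcp(i,j)$ follows in $O(1)$ time from $\lcp(i+1,j+1)$, $\lambda(S_i)$ and $\lambda(S_j)$, so a shift is undone in $O(\Delta)$ time.
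The total time is $O(N\tau)$.

\emph{Search.}
Search the trie for the predecessors of $\penc{P}$ and of $\penc{P}$ followed by a symbol larger than all others.
In $O(m+\tau)$ time, this confines each end of the interval to $\Delta$ ranks.
We finish with $O(1+\lg\Delta)$ binary search steps, each comparing $P$ with some suffix $S_q$.

Following Manber and Myers~\cite{MM}, we keep a position $p$ and a length $\ell$, initially $0$, such that $\penc{S_p}[..\ell]=\penc{P}[..\ell]$.
A step finds $q$ in $O(\Delta^\eps)$ time and computes $\ell'=\min\{\ell,\lcp(p,q)\}$ in $O(1+m/\Delta)$ time by Lemma~\ref{lem:blocks}(a,b).
If $\ell'<\ell$, then $\penc{P}$ and $\penc{S_q}$ first differ at position $\ell'+1$, which decides the comparison.
Otherwise we compare them symbol by symbol from position $\ell+1$, and replace $p$ by $q$ and $\ell$ by the matched length.
As $\ell$ never decreases, all steps together take
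\[
O\bigl(m+(1+\lg\Delta)(\Delta^\eps+m/\Delta)\bigr)=O(m+\Delta)
\]
time, which is $O(m)$ for $m\ge\Delta$.
There are $O(n^{1/8})$ patterns shorter than $\Delta$, and we tabulate their intervals in $o(N)$ time and bits.

\emph{Removing the term $\tau$.}
This term matters only if $\Delta\le m<\tau$, so assume $\Delta<\tau$.
Consider each internal node $u$ of the trie with $|u|<\tau$.
Its \emph{keys} are the symbols $a$ such that $\str(u)a$ is a prefix of some encoded suffix of $S$, sampled or not.
A perfect hash table~\cite{FKS} at $u$ maps each key $a$ to the number of edges out of $u$ whose first symbol is at most $a$.

All keys and values have $O(\lg\sigma)$ bits, since $\Delta<\tau$ implies $\lg\sigma=\Omega(\lg n/\tau)$.
Distinct pairs $(u,a)$ correspond to distinct edges of the p-suffix tree of $S$, so all tables take $O(N\lg\sigma)$ bits.
We collect the keys of $u$ by finding the interval of $\str(u)$ as above and scanning it.
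Every rank lies in at most $\tau$ such intervals, so this takes $O(N\tau\Delta^\eps)$ time.

We can now descend the trie with $\penc{P}$ in $O(m)$ time.
If the next symbol at a node is not a key, then $P$ does not occur.
If it is a key, the table gives either the next edge or the place of $\penc{P}$ between two subtrees.
A mismatch inside an edge places $\penc{P}$ just before or just after the samples below that edge.
With the range of samples stored at each node, this replaces the two predecessor searches.
\end{proof}

\section{Compact online index for p-matching}\label{sec:main}
We combine the two indexes by the logarithmic method~\cite{BS}, keeping the newest symbols uncompressed as in~\cite{MNV}.

\begin{proof}[Proof of Theorem~\ref{theo:index}]
If $\Delta=1$, then $O(n)$ words are $O(n\lg\sigma)$ bits, and Lemma~\ref{lem:buffer} suffices. So let $\Delta\ge2$ and $f=\lceil\Delta^\eps\rceil$.

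We store the current text in packed form and cut it, from the right, into chunks of $\lceil n/\Delta\rceil$ symbols.
The incomplete leftmost chunk is indexed by Lemma~\ref{lem:buffer}, and that index is discarded when the chunk becomes complete.
This takes $O(nk)$ time overall and $O(n/\Delta)$ words.

Write the number $j\le\Delta$ of complete chunks as $j=\sum_t a_tf^t$ in base $f$. There are $O(1)$ digits.
Each nonzero digit $a_t$ is assigned a \emph{piece} of $a_tf^t$ consecutive chunks, with more significant digits further to the right.
Each piece gets its own end-marker and padding and is indexed by Lemma~\ref{lem:static}.

When $j$ increases, let $t$ be the place of its lowest nonzero digit.
The pieces of lower digits disappear, and only the piece of digit $t$ is built anew.
It has fewer than $f^{t+1}$ chunks, and this happens only when $f^t$ divides $j$.
All pieces ever built therefore have total length $O(nf)$, and their construction takes
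\[
O\bigl(n\Delta^\eps(\sqrt{\lg\sigma}+\tau\Delta^\eps)\bigr)=O(n\sqrt{\lg n})
\]
time, because $\Delta\lg\sigma=O(\lg n)$ and $\eps\le1/5$.
The pieces existing at any one time are disjoint, so the space is $O(n\lg\sigma)$ bits, including working space.

At any stage, the text consists of $O(1)$ parts, namely the incomplete chunk and the pieces.
A query first asks the index of each part.
Every remaining occurrence starts among the last $m-1$ symbols of some part and extends beyond it.
For each part, we take its last $m-1$ symbols (all of them if it is shorter) and the following at most $m-1$ symbols of the text.
We encode this window and run the parameterized Knuth-Morris-Pratt algorithm~\cite{AFM}, which takes linear time given the encodings.
We keep the occurrences that start in that part.
Thus every occurrence is found exactly once, at an extra cost of $O(m)$.
The query bounds now follow from Lemmas~\ref{lem:buffer} and~\ref{lem:static} and from $\Delta=\Theta(\log_\sigma n)$.
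\end{proof}

\end{document}
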